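\documentclass[cleveref,thm-restate]{lipics-v2021}

\pdfoutput=1
\hideLIPIcs
\nolinenumbers

\usepackage{xspace}
\usepackage{mathtools}

\newcommand{\etal}{\textit{et~al.}\xspace}
\newcommand{\f}{Fr\'echet\xspace}
\newcommand{\dF}{\ensuremath{d_\mathrm{F}}}
\newcommand{\bigO}{\ensuremath{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{\tilde{d}}

\title{A Simple Sweep for the Geodesic Fr\'echet Distance Between Two Curves Bounding a Polygon}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simple Sweep for the Geodesic Fr\'echet Distance}

\authorrunning{Claude}
\Copyright{Claude}

\ccsdesc[100]{Theory of computation~Computational geometry}
\keywords{Fr\'echet distance, geodesic, simple polygon, Monge property}

\begin{document}

\maketitle

\begin{abstract}
    Suppose that two polygonal curves with $n$ and $m$ vertices together form the boundary of a simple polygon.
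    Van~der~Horst, van~Kreveld, Ophelders, and Speckmann~(2025) proved that their geodesic Fr\'echet distance can be $(1+\varepsilon)$-approximated in $\mathcal{O}(\frac{1}{\varepsilon} (n+m \log n) \log nm \log \frac{1}{\varepsilon})$ time.

    We give a much shorter proof, which also lowers the running time to $\mathcal{O}(\frac{1}{\varepsilon} (n+m) \log nm)$.
    It rests on the Monge inequality for crossing geodesics.
    Because of this inequality, a sweep over the free space needs to remember only the highest reachable cell of its current column.
    The same inequality lets us round distances so that this cell can be updated by searching in two fixed lists of numbers.
\end{abstract}

\section{Introduction}

    The \f distance compares two curves by traversing both from start to end while keeping the two moving points as close as possible.
    For polygonal curves in the plane with $n$ and $m$ vertices, Alt and Godau~\cite{alt95} compute it in $\bigO(nm \log nm)$ time.
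    Under the Strong Exponential Time Hypothesis no strongly subquadratic algorithm exists~\cite{bringmann14}, not even for approximation factors below three~\cite{buchin19}.

    For curves inside a simple polygon it is natural to measure distances along shortest paths in the polygon.
    Cook and Wenk~\cite{cook10} compute the resulting \emph{geodesic} \f distance in near-quadratic expected time, and van~der~Horst and Ophelders~\cite{vanderhorst26} recently obtained a $(3+\eps)$-approximation in strongly subquadratic time.

    Much more is possible when the two curves form the boundary of the polygon.
    For this case Efrat~\etal~\cite{efrat02} gave a $2$-approximation in $\bigO((n+m) \log nm)$ time, and Bespamyatnikh~\cite{bespamyatnikh02} an exact algorithm that takes quadratic time.
    If path lengths are measured in the $L_1$-norm, the exact distance can be computed in near-linear time~\cite{vanderhorst25L1}.
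    For Euclidean path lengths, van~der~Horst~\etal~\cite{vanderhorst25} showed that a $(1+\eps)$-approximation can be computed in time
    \begin{equation}
    \label{eq:old_bound}
        \bigO\big(\tfrac{1}{\eps} (n+m \log n) \log nm \log \tfrac{1}{\eps}\big).
    \end{equation}
    Theirs is the only proof of this result that we know of.
    It uses a geodesic Voronoi diagram to split one curve into ``near'' and ``far'' parts, and runs an exponential search for each far part.
    Every step of that search solves $\bigO(1/\eps)$ reachability problems for separated one-dimensional curves, each by building and intersecting four forests of greedy paths.

\subparagraph*{Organization and results.}
    We prove the theorem of~\cite{vanderhorst25} without any of these components, without general position assumptions, and with the better running time $\bigO(\frac{1}{\eps} (n+m) \log nm)$.
    The algorithm needs only distance queries in the polygon and two static binary trees.
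    We describe it in \cref{sec:outline} and analyze it in \cref{sec:approx}.
    \Cref{sec:sweep} proves the one combinatorial lemma that the analysis uses.

    Several ingredients are borrowed.
    The Monge inequality (\cref{lem:monge}) is classical; see Hershberger and Suri~\cite{hershberger97} for its use with geodesics.
    The grid of vertex--edge distances in \cref{lem:staircase} goes back to Alt and Godau~\cite{alt95}, and its monotone version is essentially the VE-\f distance of Har-Peled~\etal~\cite{harpeled25}.
    Approximating distances by a sum of two terms, one for each curve, is an idea that we take from Bringmann and K\"unnemann~\cite{bringmann17} and from the anchors of~\cite{vanderhorst25}.
    Our initial estimate (\cref{lem:estimate}) is a weaker stand-in for the $2$-approximation of~\cite{efrat02}, included to keep the proof self-contained.
    Raising the precision as a search narrows is a standard device (see e.g.~\cite{aronov06}).
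    Our contributions are the sweep, and a rounding that is accurate everywhere at once and preserves the Monge inequality.

\subparagraph*{Preliminaries.}
    Let $R \colon [1, n] \to \mathbb{R}^2$ and $B \colon [1, m] \to \mathbb{R}^2$ be simple polygonal curves with vertices $r_i = R(i)$ and $b_j = B(j)$.
    Their edges $R_i = \overline{r_i r_{i+1}}$ and $B_j = \overline{b_j b_{j+1}}$ are parameterized linearly.
    Both curves run from a point $s$ to a point $t$ and are otherwise disjoint, so they bound a simple polygon $P$.
    We write $\pi(p, q)$ for the \emph{geodesic} (shortest path) between $p$ and $q$ in $P$, and $d(p, q)$ for its length.
    For sets, $d(X, Y)$ is the minimum of $d(p, q)$ over $p \in X$ and $q \in Y$.

    A \emph{matching} is a path from $(1, 1)$ to $(n, m)$ in the \emph{parameter space} $[1, n] \times [1, m]$ along which neither coordinate decreases.
    Its \emph{cost} is the maximum of $D(x, y) := d(R(x), B(y))$ over the path.
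    The \emph{geodesic \f distance} $\delta_F = \dF(R, B)$ is the least cost of a matching.

    We work in the real RAM model and use three standard facts about simple polygons.
    \begin{description}
        \item[Crossing.]
        If $p, q, p', q'$ appear in this cyclic order on the boundary of $P$, where consecutive points may coincide, then $\pi(p, p')$ and $\pi(q, q')$ intersect.
        This follows from the Jordan curve theorem.

        \item[Convexity.]
        If two points move at constant speeds along line segments in $P$, then their geodesic distance is a convex function of time.
        Indeed, $P$ arises by gluing triangles along edges one at a time, so it is a CAT(0) space~\cite[Theorem~II.11.1]{bridson99}, and such a space has a convex metric~\cite[Proposition~II.2.2]{bridson99}.

        \item[Distance queries.]
        After $\bigO(n+m)$ preprocessing time, the geodesic distance from a point to a point~\cite{guibas89} or to a line segment~\cite[Lemma~3.2]{cook10} in $P$ can be computed in $\bigO(\log nm)$ time.
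    \end{description}

\section{Algorithmic outline}
\label{sec:outline}

    We prove the following theorem.

    \begin{restatable}{theorem}{maintheorem}
    \label{thm:main}
        For any $\eps \in (0, 1]$, a value between $\dF(R, B)$ and $(1+\eps)\dF(R, B)$ can be computed in $\bigO((\frac{n}{\eps} + m \log \frac{2}{\eps}) \log nm)$ time, and hence in $\bigO(\frac{1}{\eps}(n+m) \log nm)$ time.
    \end{restatable}

    \noindent
    This implies the bound~\eqref{eq:old_bound}.
    As usual, logarithmic factors are read as being at least $1$, and any $\eps > 1$ is treated as $\eps = 1$.

\subparagraph*{Staircases.}
    For $1 \leq i < n$ and $1 \leq j < m$, \emph{cell} $(i, j)$ is the square $[i, i+1] \times [j, j+1]$.
    It lies in \emph{column} $i$ and \emph{row} $j$.
    A \emph{staircase} is a sequence of cells from $(1, 1)$ to $(n-1, m-1)$ in which every \emph{step} goes one cell to the right or one cell up.
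    The \emph{cost} of a step is the minimum of $D$ on the side that it crosses:
    \begin{itemize}
        \item the \emph{right step} from $(i-1, j)$ into $(i, j)$ costs $d(r_i, B_j)$;
        \item the \emph{up step} from $(i, j-1)$ into $(i, j)$ costs $d(R_i, b_j)$.
    \end{itemize}
    The cost of a staircase is the largest cost of its steps.
    In \cref{sub:staircases} we show that the cheapest staircase costs exactly $\delta_F$.

\subparagraph*{The sweep.}
    Given a threshold $\delta$, call a step \emph{open} if it costs at most $\delta$.
    The following \emph{sweep} tests whether there is a staircase of open steps.
    Set $j = 1$, and perform these two operations in each \emph{round} $i = 1, \dots, n-1$:
    \begin{description}
        \item[Descend.] If $i > 1$, replace $j$ by the largest $\ell \leq j$ for which the right step into $(i, \ell)$ is open. If there is no such $\ell$, stop and reject.
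        \item[Climb.] While $j < m-1$ and the up step into $(i, j+1)$ is open, increase $j$ by one.
    \end{description}
    After the last round, accept if $j = m-1$ and reject otherwise.

    For arbitrary costs the sweep would be wrong, because a descent may land in a cell that cannot be reached.
    The Monge inequality rules this out.
    We call a matrix $a$ \emph{Monge} if $a(i, j) + a(i', j') \leq a(i, j') + a(i', j)$ for all $i < i'$ and $j < j'$.
    In \cref{sec:sweep} we prove:

    \begin{restatable}{lemma}{sweeplemma}
    \label{lem:sweep}
        Assign real costs to all steps, such that the costs $a(i, j)$ of the right steps into the cells $(i, j)$ form a Monge matrix.
        Then the sweep accepts if and only if some staircase costs at most $\delta$.
    \end{restatable}

    \noindent
    To make the sweep fast, we partition the vertices and the edges of $B$ into groups (\cref{sub:rounding}).
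    Within a group, the distances from any vertex or edge of $R$ equal the distances from $s$, up to a common shift and a small error.
    After rounding this error away, the sweep crosses a whole group with one distance query and one tree search (\cref{sub:decision}).
    A search over $\delta$ completes the algorithm (\cref{sub:optimization}).

\section{Approximating the geodesic Fr\'echet distance}
\label{sec:approx}

\subsection{Crossing geodesics and discretizing the parameter space}
\label{sub:staircases}

    A \emph{piece} of a curve is a single point on it or one of its edges.
    For pieces of the same curve we write $X \preceq X'$ if $X = X'$ or no point of $X$ comes after a point of $X'$.
    Note that $s$ and $t$ are pieces of both curves.

    \begin{lemma}
    \label{lem:monge}
        For pieces $X \preceq X'$ of $R$ and $Y \preceq Y'$ of $B$, we have
        \[
            d(X, Y) + d(X', Y') \leq d(X, Y') + d(X', Y).
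        \]
    \end{lemma}
    \begin{proof}
        If $X = X'$ or $Y = Y'$, the two sides are equal.
        Otherwise, choose $r \in X$, $b' \in Y'$, $r' \in X'$ and $b \in Y$ that attain the two distances on the right.
        The points $r, r', b', b$ appear in this cyclic order on the boundary, so $\pi(r, b')$ and $\pi(r', b)$ share a point $p$.
        Hence
        \[
            d(r, b) + d(r', b') \leq d(r, p) + d(p, b) + d(r', p) + d(p, b') = d(r, b') + d(r', b). \qedhere
        \]
    \end{proof}

    \begin{lemma}
    \label{lem:staircase}
        The minimum cost of a staircase is $\delta_F$.
    \end{lemma}
    \begin{proof}
        Given a matching, list the vertices other than $s$ and $t$ by the time at which the matching first visits them, breaking ties arbitrarily.
        Taking a right step for each vertex of $R$ and an up step for each vertex of $B$ gives a staircase.
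        If the step for $r_i$ is taken in row $j$, then at that time the matching has reached $b_j$ and has not gone beyond $b_{j+1}$.
        So it matches $r_i$ to a point of $B_j$, and the step costs no more than the matching.
        Up steps are symmetric.

        Conversely, take a staircase.
        On each side that it crosses, mark the lowest or leftmost point that minimizes $D$.
        Join $(1, 1)$, the marked points, and $(n, m)$ in order by line segments.
        Each segment lies in one cell, so by convexity $D$ attains its maximum over the segment at an endpoint.
        Since $D(1, 1) = D(n, m) = 0$, this path costs no more than the staircase.

        It remains to check that neither coordinate decreases along a segment.
        This is clear for the first and last segments, and for those going from the left side of a cell to the top, or from the bottom to the right.
        Consider a segment from $(i, y)$ on the left to $(i+1, y')$ on the right, and suppose that $y' < y$.
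        The choice of the marked points gives $D(i, y') > D(i, y)$ and $D(i+1, y) \geq D(i+1, y')$.
        The sum of these inequalities contradicts \cref{lem:monge} for $r_i \preceq r_{i+1}$ and $B(y') \preceq B(y)$.
        Segments from bottom to top are symmetric.
    \end{proof}

\subsection{Groups and rounded costs}
\label{sub:rounding}

    We define the \emph{potential} of a point or an edge $Z$ of $P$ as
    \[
        \psi(Z) = d(s, Z) - d(t, Z).
    \]
    By the triangle inequality, all points $p, q \in P$ satisfy
    \begin{equation}
    \label{eq:lipschitz}
        |\psi(p) - \psi(q)| \leq 2d(p, q).
    \end{equation}
    The potential is also \emph{monotone}: $\psi(Z) \leq \psi(Z')$ for pieces $Z \preceq Z'$ of either curve.
    This is \cref{lem:monge} with $s \preceq t$ as the pieces of the other curve.

    Fix a precision $\eta > 0$ and scan the vertices of $B$ in order.
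    The first vertex is a \emph{leader}, and a later vertex becomes a leader if its potential exceeds that of the latest leader by more than $\eta$.
    A \emph{group} consists of a leader and the vertices that follow it before the next leader.
    In a separate scan, group the edges of $B$ by the same rule.
    For a vertex or edge $Y$ of $B$, let $Y^*$ be the leader of its group, so that $Y^* \preceq Y$ and $\psi(Y) - \psi(Y^*) \leq \eta$.
    For a piece $X$ of $R$, we set
    \begin{equation}
    \label{eq:rounded}
        \dr(X, Y) = d(X, Y^*) + d(s, Y) - d(s, Y^*).
    \end{equation}
    The \emph{rounded costs} of the right and up steps into $(i, j)$ are $\dr(r_i, B_j)$ and $\dr(R_i, b_j)$.

    \begin{lemma}
    \label{lem:rounding}
        We have $d(X, Y) \leq \dr(X, Y) \leq d(X, Y) + \eta$.
        Moreover, the matrix $\dr(r_i, B_j)$ is Monge.
    \end{lemma}
    \begin{proof}
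        Applying \cref{lem:monge} to $Y^* \preceq Y$, once with $X \preceq t$ and once with $s \preceq X$, gives
        \[
            d(t, Y) - d(t, Y^*) \;\leq\; d(X, Y) - d(X, Y^*) \;\leq\; d(s, Y) - d(s, Y^*).
        \]
        The last expression exceeds the middle one by $\dr(X, Y) - d(X, Y)$, and it exceeds the first by $\psi(Y) - \psi(Y^*) \leq \eta$.
        This proves the first claim.

        For $j < j'$ we have $B_j^* \preceq B_{j'}^*$, so the matrix $d(r_i, B_j^*)$ is Monge by \cref{lem:monge}.
        The other terms of $\dr(r_i, B_j)$ depend only on $j$ and cancel in the Monge inequality.
    \end{proof}

\subsection{The approximate decision algorithm}
\label{sub:decision}

    Our decision algorithm is the sweep, run with the rounded costs.

    \begin{lemma}
    \label{lem:decision}
        Given $\delta, \eta > 0$, we can report either that $\delta_F \leq \delta$ or that $\delta_F > \delta - \eta$ in $\bigO((n + m + n\delta/\eta) \log nm)$ time.
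    \end{lemma}
    \begin{proof}
        By \cref{lem:staircase,lem:rounding}, the minimum rounded cost of a staircase lies in $[\delta_F, \delta_F + \eta]$.
        By \cref{lem:sweep,lem:rounding}, the sweep decides whether this minimum is at most $\delta$.
        So $\delta_F \leq \delta$ if it accepts, and $\delta_F > \delta - \eta$ if it rejects.

        \proofsubparagraph{Implementation.}
        We compute the potentials and groups with $\bigO(m)$ distance queries.
        We store the lists $(d(s, b_j))_j$ and $(d(s, B_j))_j$, in order of index, in the leaves of two balanced binary trees.
        Every node records the minimum and maximum of its subtree.
        Given a range of indices and a threshold, the first index with a value above the threshold, or the last with a value not above it, is then found in $\bigO(\log m)$ time.

        In round $i$, the descent scans the edges $Y$ of $B$ backwards until $\dr(X, Y) \leq \delta$, where $X = r_i$.
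        The climb scans the vertices $Y$ of $B$ forwards until $\dr(X, Y) > \delta$, where $X = R_i$.
        By~\eqref{eq:rounded}, we have $\dr(X, Y) \leq \delta$ if and only if
        \[
            d(s, Y) \leq \delta - d(X, Y^*) + d(s, Y^*).
        \]
        The right-hand side is the same for all $Y$ in a group, and computing it takes one vertex--edge distance query.
        One tree search then finds where in the group the scan stops, or shows that it continues into the next group.
        Each visit to a group thus takes $\bigO(\log nm)$ time.

        \proofsubparagraph{Counting the visits.}
        A descent that rejects ends the sweep and visits at most $m$ groups.
        Consider any other round $i$, and let
        \[
            J_i = [\psi(r_i) - 2\delta,\; \psi(r_{i+1}) + 2\delta].
        \]
        If the climb steps up into row $k$, then $d(R_i, b_k) \leq \dr(R_i, b_k) \leq \delta$.
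        Hence $\psi(b_k) \in J_i$, by~\eqref{eq:lipschitz} and monotonicity.

        Suppose that the descent goes from row $h$ to a row $\ell < h$.
        Then $B_\ell$ has a point $b$ with $d(r_i, b) \leq \delta$, so $\psi(b) \geq \psi(r_i) - 2\delta$.
        Also, the climb of some earlier round $i' < i$ stepped up into row $h$, so $\psi(b_h) \leq \max J_{i'} \leq \max J_i$.
        Every edge $B_k$ with $\ell < k < h$ satisfies $b \preceq B_k \preceq b_h$, and therefore $\psi(B_k) \in J_i$.

        Each move between two consecutive groups involves the leader of the later one.
        So the number of visits in round $i$ is at most a constant plus the number of leaders with potential in $J_i$.
        The interval $J_i$ consists of the open interval $(\psi(r_i), \psi(r_{i+1}))$ and two closed intervals of length $2\delta$.
        The open intervals of different rounds are disjoint, so together they account for at most $2m$ leaders.
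        Leaders of the same kind (vertex or edge) have potentials more than $\eta$ apart, so each closed interval accounts for at most $2(1 + 2\delta/\eta)$ leaders.
        In total there are $\bigO(n + m + n\delta/\eta)$ visits.
    \end{proof}

\subsection{The approximate optimization algorithm}
\label{sub:optimization}

    The search for $\delta_F$ starts from a rough estimate, which we get by matching points of equal potential.

    \begin{lemma}
    \label{lem:estimate}
        A value $U$ with $\delta_F \leq U \leq 4\delta_F$ can be computed in $\bigO((n+m) \log nm)$ time.
    \end{lemma}
    \begin{proof}
        We first show that points $r \in R$ and $b \in B$ with $\psi(r) = \psi(b)$ satisfy $d(r, b) \leq 4\delta_F$.
        Each of them has a geodesic of length at most $\delta_F$ to the other curve, and every geodesic between the curves meets $\pi(s, t)$.
        So there are points $p, q \in \pi(s, t)$ with $d(r, p) \leq \delta_F$ and $d(b, q) \leq \delta_F$.
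        On $\pi(s, t)$ we have $\psi(\cdot) = 2d(s, \cdot) - d(s, t)$.
        With~\eqref{eq:lipschitz} this gives $2d(p, q) = |\psi(p) - \psi(q)| \leq 4\delta_F$, and thus $d(r, b) \leq \delta_F + 2\delta_F + \delta_F$.

        Now merge the lists $r_2, \dots, r_{n-1}$ and $b_2, \dots, b_{m-1}$, both of which are sorted by potential.
        Take a right step for each vertex of $R$ and an up step for each vertex of $B$, and let $U$ be the (unrounded) cost of this staircase.
        Computing $U$ takes $\bigO(n+m)$ distance queries, and $U \geq \delta_F$ by \cref{lem:staircase}.
        If the step for $r_i$ is taken in row $j$, then $\psi(b_j) \leq \psi(r_i) \leq \psi(b_{j+1})$.
        By continuity, $B_j$ has a point of potential $\psi(r_i)$, so the step costs at most $4\delta_F$.
        Up steps are symmetric.
    \end{proof}

    \maintheorem*
    \begin{proof}
        We maintain an interval $[\lambda, \mu]$ that contains $\delta_F$, starting with $[0, U]$.
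        While $\mu - \lambda > \eps U / 4$, we apply \cref{lem:decision} with $\eta = (\mu - \lambda)/3$ and $\delta = \mu - \eta$.
        It reports either that $\delta_F \leq \mu - \eta$ or that $\delta_F > \lambda + \eta$, so we can discard a third of the interval.
        In the end we return $\mu$, which satisfies $\delta_F \leq \mu \leq \delta_F + \eps U/4 \leq (1+\eps)\delta_F$.

        In iteration $k = 0, 1, \dots$ the interval has length $(2/3)^k U$, so $\delta/\eta \leq 3 \cdot (3/2)^k$.
        This iteration takes place only if $(3/2)^k < 4/\eps$.
        Hence there are $\bigO(\log \frac{2}{\eps})$ iterations, and their ratios $\delta/\eta$ sum to $\bigO(1/\eps)$.
        The running time follows from \cref{lem:decision,lem:estimate}.
    \end{proof}

\section{Monge costs and propagating reachability}
\label{sec:sweep}

    It remains to prove that the sweep is correct.
    The argument uses no geometry and nothing from \cref{sec:approx}.

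    \sweeplemma*
    \begin{proof}
        Call a cell \emph{reachable} if a path of open steps leads to it from $(1, 1)$.
        We show by induction that round $i$ ends in the highest reachable cell of column $i$, unless its descent rejects, in which case that column has no reachable cell.
        This implies the lemma.

        The claim is clear for $i = 1$.
        Let $i > 1$, and let $(i-1, h)$ be the highest reachable cell of column $i-1$.
        A path of open steps can enter column $i$ only in a row $j \leq h$ with $a(i, j) \leq \delta$.
        If there is no such row, the sweep correctly rejects.
        Otherwise the descent finds the highest such row $\ell$, and
        \begin{equation}
        \label{eq:descent}
            a(i, \ell) \leq \delta < a(i, j) \qquad \text{for all } \ell < j \leq h.
        \end{equation}

        We show that $(i, \ell)$ is reachable.
        Take a path of open steps to $(i-1, h)$, and let $(i_0, \ell)$ be its last cell in row $\ell$.
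        For each $k$ with $i_0 < k < i$, this path enters column $k$ in some row $j$ with $\ell < j \leq h$, so $a(k, j) \leq \delta$.
        The Monge inequality and~\eqref{eq:descent} give
        \[
            a(k, \ell) \leq a(k, j) + a(i, \ell) - a(i, j) < a(k, j) \leq \delta.
        \]
        Hence all right steps from $(i_0, \ell)$ to $(i, \ell)$ are open, and $(i, \ell)$ is reachable.

        Finally, every path of open steps to a higher cell of column $i$ enters that column in a row at most $\ell$, and so continues straight up from $(i, \ell)$.
        The climb therefore ends in the highest reachable cell.
    \end{proof}

\section{Conclusion}

    We gave a short proof that the geodesic \f distance between two curves bounding a simple polygon can be $(1+\eps)$-approximated in near-linear time.
    One inequality does most of the work: it turns matchings into staircases, bounds the rounding error, and justifies the descents of the sweep.

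    Rounding serves only to speed up the sweep.
    With the true costs, \cref{lem:sweep,lem:monge,lem:staircase} show that the sweep decides exactly whether $\dF(R, B) \leq \delta$, using $\bigO(n)$ threshold searches in two Monge matrices.
    This may be a useful starting point for the exact problem raised in~\cite{vanderhorst25}, which we do not settle here.

\end{document}
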